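# Universal spreading of a relativistic particle in a single realization of a time-dependent random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time shape of a Dirac wave packet in a Gaussian potential that is δ correlated in time, in any dimension and at any noise strength. For almost every realization of the potential and every initial state, the distribution of $x/t$ converges to one deterministic law. For a massive particle in one dimension this is the arcsine law, and the mean squared displacement is asymptotic to $c^2t^2/2$. In higher dimensions, transitions between the two energy branches survive in the limit and reduce the spreading below its classical value. The main step is a power-law bound on the probability that two particles driven by the same potential stay close together.

## I. Introduction

A rapidly fluctuating potential heats a particle indefinitely. For the continuum Schrödinger equation the mean squared displacement then grows as $t^3$, as found by Jayannavar and Kumar [1] and established rigorously in Refs. [2,3].

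Sepehrinia [4] asked how the speed of light limits this effect, and studied the Dirac equation in one dimension. He solved the massless case exactly and showed that the mean kinetic energy is conserved. For a massive particle he inferred ballistic growth of the disorder-averaged moments from a numerical solution of the Laplace-transformed equations. The coefficients and the shape of the packet were left undetermined.

Related rigorous work concerns other regimes. Gu and Bal [5] derived a deterministic kinetic equation, including transitions between the energy branches, for the Dirac equation at weak coupling and with initial data spread over phase space. Self-averaging in kinetic limits of the white-noise Schrödinger equation is studied in Ref. [6]. Clark [7] showed, in adiabatic limits, how band gaps reflect a randomly kicked particle. Long-time convergence at fixed coupling for a single realization is a different question. Its lattice analogue was posed by Schenker [8, Conjecture 1.3].

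Here we answer this question for the Dirac equation. We obtain the full limiting distribution in every dimension, without a disorder average and without a small parameter. The proof adapts three known methods: interaction Morawetz estimates [9], a resolvent bound that discards the antisymmetric part of a generator [10], and perturbed test functions, used for the Dirac equation in Ref. [5].

## II. Dirac equation and density matrix formalism

We set $\hbar=c=1$ and consider, on $\mathbb R^d$,

$$i\partial_t\psi=H\psi+V(x,t)\psi,\qquad H=\alpha\cdot p+m\beta,\qquad p=-i\nabla. \tag{1}$$

The matrices $\alpha^1,\dots,\alpha^d,\beta$ are Hermitian, anticommute, and have square one. The potential is real, centered and Gaussian, with

$$\mathbb E\,V(x,t)V(x',t')=\delta(t-t')g(x-x'),\qquad g(x)=\int e^{iq\cdot x}\nu(dq). \tag{2}$$

**Assumptions.** The measure $\nu$ is even and nonzero, and has a bounded density that decays faster than any power. The mass satisfies $m\ge0$, with $m>0$ if $d=1$.

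The Gaussian correlation function of Ref. [4] is an example. Put $D(y)=\int qq^{\mathsf T}\cos(q\cdot y)\,\nu(dq)$ and $D=D(0)$. Taylor expansion and the Riemann–Lebesgue lemma give

$$g(0)-g(y)\gtrsim\min(1,|y|^2),\quad D+D(y)\gtrsim1,\quad D-D(y)\gtrsim\min(1,|y|^2). \tag{3}$$

Equation (1) is read in the Stratonovich sense. The noise acts boundedly on every Sobolev space, so standard linear theory [11] gives a unique solution and preserves smoothness. The potential drops out of the continuity equation. Hence, in each realization, the evolution is isometric, propagates at speed at most one, and satisfies $\|x\psi_t\|\le\|x\psi_0\|+t\|\psi_0\|$. We define it on a countable dense set of states and extend it by continuity. Unless stated otherwise, $\psi_0$ is normalized, smooth and compactly supported.

Write $\langle A\rangle_t=(\psi_t,A\psi_t)$. Itô's formula gives

$$d\langle A\rangle=\langle\partial_tA+\mathcal LA\rangle dt+dM,\qquad d[M,\bar M]=\int\nu(dq)\,\big|\langle[e^{iq\cdot x},A]\rangle\big|^2dt, \tag{4}$$

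where $M$ is a martingale and

$$\mathcal L=i[H,\cdot\,]+\mathcal N,\qquad \mathcal NA=\int\nu(dq)\,(e^{-iq\cdot x}Ae^{iq\cdot x}-A).$$

The averaged density matrix evolves by the dual of $\mathcal L$.

On functions of momentum, $\mathcal Na=\int\nu(dq)\Delta_qa$ with $\Delta_qa=a(p+q)-a(p)$. The averaged momentum density is therefore that of a random walk, and its Fourier transform is multiplied by $e^{-t(g(0)-g)}$. By (3), the density is $\lesssim(1+t)^{-d/2}$ and its one-dimensional marginals are $\lesssim(1+t)^{-1/2}$. Consequently

$$\mathbb E\langle |p|^2\rangle_t\lesssim1+t,\quad \mathbb E\langle|p^1|^{-1/2}\rangle_t\lesssim t^{-1/4},\quad \mathbb E\langle|p|^{-s}\rangle_t\lesssim t^{-s/2}\ \ (0<s<d). \tag{5}$$

Let $[\![A]\!]=\int_0^T\mathbb E\langle A\rangle_tdt$ and $E=(|p|^2+m^2)^{1/2}$. In one dimension we also have

$$[\![w(p)]\!]\lesssim\sqrt T\,\|w\|_{L^1},\qquad [\![1/E]\!]\lesssim\sqrt T\log T. \tag{6}$$

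These bounds are unaffected by bounded shifts of $p$.

Finally, put $v=p/E$ and $S=H/E$. The velocity splits into a part that commutes with $H$ and the Zitterbewegung [12]:

$$\alpha=\bar\alpha+i[H,Z],\qquad\bar\alpha=vS,\qquad Z=\frac{H\alpha-p}{2iE^2}. \tag{7}$$

### A. Kinematics of the wave packet

Let $B_s$ be a Brownian motion in $\mathbb R^d$ with covariance $Ds$, and write $\hat P=P/|P|$. Given $B$, let $\epsilon_s$, $0<s\le1$, be the Markov process that takes the values $\pm1$ with equal probability and changes sign at rate $\gamma(B_s)$. Define

$$\gamma(P)=\frac{\operatorname{tr}D-\hat P\cdot D\hat P}{4|P|^2},\qquad \Xi=\int_0^1\epsilon_s\hat B_s\,ds. \tag{8}$$

In one dimension $\gamma=0$.

**Theorem 1.** With probability one, for every normalized $\psi_0\in L^2$ and every bounded continuous $f$,

$$\lim_{t\to\infty}\int f(x/t)\,|\psi_t(x)|^2dx=\mathbb Ef(\Xi).$$

If $x\psi_0\in L^2$, then also $\langle x\rangle_t/t\to0$ and $\langle |x|^2\rangle_t/t^2\to\mathbb E|\Xi|^2$.

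The same limits hold for disorder averages, by dominated convergence.

The proof rests on a delocalization estimate. Let $I_t=\sum_\square(\int_\square|\psi_t|^2)^2$ be the inverse participation ratio over a partition of space into unit cubes.

**Theorem 2.** There is $\theta>0$ such that $T^{-1}\int_0^T\mathbb EI_t\,dt\le CT^{-\theta}$ for every smooth compactly supported $\psi_0$, with $C$ depending on $\psi_0$.

*One dimension.* Here $\Xi$ has the law of $\int_0^1\operatorname{sgn}B_s\,ds$. By Lévy's arcsine law [13], its density and second moment are

$$\frac1{\pi\sqrt{1-\xi^2}}\quad(|\xi|<1),\qquad \mathbb E\,\Xi^2=\frac12. \tag{9}$$

*Higher dimensions.* For isotropic $D$, scaling allows us to take $D=1$. Given $|B|$, the sign and the direction each contribute a factor $\exp(-\frac{d-1}2\int|B_s|^{-2}ds)$ to the correlation of $\epsilon\hat B$. For the direction this follows from the skew-product decomposition of Brownian motion [13]. Thus

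$$\mathbb E|\Xi|^2=\int_0^1dz\;\mathbb E\exp\Big(-(d-1)\int_z^1|B_s|^{-2}ds\Big).$$

Pass to the stationary process $\varrho=|B_s|^2/2s$ in the time $\log s$. The integrand becomes $(1,z^{\mathcal H}1)$, where

$$\mathcal H=-\varrho\partial_\varrho^2-(d/2-\varrho)\partial_\varrho+(d-1)/2\varrho$$

and the scalar product has weight $\varrho^{d/2-1}e^{-\varrho}/\Gamma(d/2)$. The eigenfunctions are the Laguerre functions $\varrho^bL_n^{(2b+d/2-1)}(\varrho)$, with eigenvalues $n+b$ and $b=\frac14(2-d+\sqrt{d^2+4d-4})$. Expanding the constant function in them gives

$$\mathbb E|\Xi|^2=\frac{\Gamma(b+d/2)^2}{\Gamma(d/2)}\sum_{n\ge0}\frac{(b)_n^2}{n!\,\Gamma(n+2b+d/2)\,(n+b+1)}, \tag{10}$$

where $(b)_n$ is the rising factorial. This is about $0.47$ for $d=2$ and $0.48$ for $d=3$. Without sign changes the exponent above would be halved, and the constant would be strictly larger.

## III. Two particles in the same potential

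This section proves Theorem 2. We take $T$ large and let $\delta$ be a small negative power of $T$, chosen at the end of each argument. Constants do not depend on $T$, $\delta$, or the scales $K,L$ below. The symbols $\lesssim_\delta$ and $O_\delta$ allow an additional factor $\delta^{-C}$.

Let $\Psi_t=\psi_t\otimes\psi_t$, and take expectations in this state. Subscripts label the particles. We write $y=x_1-x_2$ and $\alpha_{12}=\alpha_1-\alpha_2$, and similarly $\bar\alpha_{12}$ and $Z_{12}$. Put

$$\phi_L=\prod_j\operatorname{sech}(y^j/L)\quad(L\ge1),\qquad\|\Phi\|_T^2=\frac1T\int_0^T\mathbb E\|\Phi_t\|^2dt.$$

Since $I_t\lesssim\|\phi_L\Psi_t\|^2$, it suffices to bound $\|\phi_L\Psi\|_T$ by a negative power of $T$ for one choice of $L$.

The state $\Psi$ evolves with $H_1+H_2+V(x_1,t)+V(x_2,t)$. Its generator $\mathcal L_2$ satisfies $[\![\mathcal L_2A]\!]=\mathbb E\langle A\rangle_T-\langle A\rangle_0$. For scalar functions $F(y),\tilde F(y)$ and a matrix function $B(p_1,p_2)$,

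$$\mathcal L_2(FB\tilde F)=(\alpha_{12}\cdot\nabla F)B\tilde F+FB(\alpha_{12}\cdot\nabla\tilde F)+F\big(i[H_1+H_2,B]+\mathcal N_2B\big)\tilde F, \tag{11}$$

$$\mathcal N_2B=\int\nu(dq)\big(\Delta_q^{1}B+\Delta_q^{2}B-e^{iq\cdot y}\Delta_q^{1}\Delta_{-q}^{2}B\big), \tag{12}$$

where $\Delta^i_q$ acts on $p_i$.

We estimate errors as follows. A *weight* is a positive function of the momenta with $w(p+q)\le C(1+|q|)^Cw(p)$. We write $A=O(w)$ if $w^{-1/2}Aw^{-1/2}$ has bounded norm, so that $|\langle A\rangle|\lesssim\langle w\rangle$.

Conjugation by $e^{iq\cdot y}$ shifts the momenta. Therefore multiplication by a function of $y$ preserves $O(w)$, provided its Fourier transform is a measure with all moments bounded. This applies to $D(y)$, $\phi_L$ and $L^n\nabla^n\phi_L$. Taylor's formula then gives three rules:

- If $|\nabla B|\le w$, then $[\phi_L,B]=O(w/L)$ and $[D(y),B]=O(w)$.
- If $|\nabla^2B|\le w$, then $[\phi_L,[\phi_L,B]]=O(w/L^2)$ and $\mathcal N_2B=O(w)$.
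- If $|\nabla^3B|\le w$, then

$$\mathcal N_2B=\tfrac12D:(\nabla_1^2+\nabla_2^2)B+D(y):\nabla_1\nabla_2B+O(w). \tag{13}$$

The typical momenta lie in

$$\mathcal R_\delta=\{|p_i^1|\ge\delta\sqrt T,\ |p_i|\le\sqrt T/\delta\ \text{ for }i=1,2\}.$$

The indicator of the complement is bounded by a multiple of the weight $\sum_i[(1+|p_i^1|/\delta\sqrt T)^{-1/2}+\delta^2(1+|p_i|^2)/T]$. By (5),

$$\|1_{\mathcal R_\delta^c}\,\phi_L\Psi\|_T^2\lesssim\delta^{1/2}. \tag{14}$$

### A. Particles with different velocities

We first show that, in every dimension and for each component $j$,

$$\|1_{\mathcal R_\delta}\,\bar\alpha_{12}^j\,\phi_L\Psi\|_T^2\lesssim L/(\delta^2T). \tag{15}$$

Fix a smooth radial function $0\le\vartheta\le1$ that vanishes for $|p|\le1$ and equals one for $|p|\ge2$. Set

$$\Lambda=\delta\sqrt T/2,\qquad \Theta=\vartheta(p_1/\Lambda)\vartheta(p_2/\Lambda),\qquad G=\bar\alpha^j_{12}\Theta.$$

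Derivatives of order $n$ of $G$ are $O(\Lambda^{-n})$, and those of $Z_{12}\Theta$ are $O(\Lambda^{-1-n})$.

Let $F=L\tanh(y^j/L)$, so that $F'=\varphi^2$ with $\varphi=\operatorname{sech}(y^j/L)$. Take $A=(F-F'Z^j_{12})\Theta G$, which has norm $O(L)$. Equations (7) and (11) give

$$\mathcal L_2A=\varphi^2G^2-2\varphi'\alpha^j_{12}\,\varphi Z^j_{12}\Theta G+O(L\Lambda^{-2}).$$

The real part of the first term is $\varphi G^2\varphi+\frac12[\varphi,[\varphi,G^2]]$. In the second term we commute $\varphi$ to the right, which bounds its expectation by $C\Lambda^{-1}\|G\varphi\Psi\|+C\Lambda^{-2}$. Hence

$$\operatorname{Re}\langle\mathcal L_2A\rangle\ge\tfrac12\|G\varphi\Psi\|^2-CL\Lambda^{-2}.$$

Integration gives $\|G\varphi\Psi\|_T^2\lesssim L/T+L\Lambda^{-2}$. The remaining factors of $\phi_L$ commute with $G$ up to $O(\Lambda^{-1})$, and (15) follows.

### B. Two or more dimensions

By (15), nearby particles have almost parallel momenta. We show that the noise makes this rare. Take $L=1$ and $K=T^{1/4}$, and define

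$$J=(p_1^1p_2^2-p_1^2p_2^1)/\sqrt T,\qquad n_\pm=(\nabla_1\pm\nabla_2)J.$$

Here $\sqrt T|n_\pm|$ is the length of the projection of $p_1\mp p_2$ onto the first two coordinates.

On $\mathcal R_{2\delta}$ we have $|n_+|+|n_-|\ge4\delta$. Choose smooth cutoffs $0\le\omega_\pm\le1$, supported in $\mathcal R_\delta\cap\{|n_\pm|\ge\delta\}$, with sum one on $\mathcal R_{2\delta}$ and gradients $O_\delta(T^{-1/2})$. Put $\Phi_\pm=\omega_\pm\phi_1\Psi$.

Since $|v_1\wedge v_2|\le|v_1\pm v_2|$, on $\mathcal R_\delta$ we have $|J|\lesssim\delta^{-2}\sqrt T|\bar\alpha_{12}|$. Thus (15) gives

$$\|1_{|J|>\delta^{-4}}\Phi_\pm\|_T\lesssim\delta. \tag{16}$$

Let $\chi$ be a smooth compactly supported function of $\delta p_i/\sqrt T$ that equals one on $\mathcal R_\delta$. Define

$$A=K^2(1+J^2/K^2)^{1/2}\chi^2,\qquad h=(1+J^2/K^2)^{-3/4},\qquad s_\pm=\chi hn_\pm.$$

Direct differentiation gives $\|A\|\lesssim_\delta T/K$ and $\nabla^2A=\chi^2h^2\nabla J\otimes\nabla J+O_\delta(1/K)$. Both $\nabla^3A$ and $\nabla s_\pm$ are $O_\delta(1/K)$. Since $A$ commutes with $H_1+H_2$, Eq. (13) yields

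$$\mathcal L_2A=\tfrac14\sum_\pm s_\pm\cdot\big(D\pm D(y)\big)s_\pm+O_\delta(1/K).$$

Set $\lambda_+=1$ and $\lambda_-=1-\phi_1(y)$. By (3), $D\pm D(y)\gtrsim\lambda_\pm^2$. Integration therefore gives $\|\lambda_\pm s_\pm\Psi\|_T\lesssim_\delta K^{-1/2}$.

Now $h\omega_\pm=(\omega_\pm n_\pm/|n_\pm|^2)\cdot s_\pm$, and all commutators of these factors with $\phi_1$ are $O_\delta(1/K)$. We obtain

$$\|\lambda_\pm h\Phi_\pm\|_T\lesssim_\delta K^{-1/2}. \tag{17}$$

It remains to treat the zero of $\lambda_-$ at $y=0$. Fix the total momentum $p_1+p_2$, with $|n_-|\ge\delta$. The condition $|J|\le\delta^{-4}$ then confines one component of the momentum conjugate to $y$ to an interval of length $2\delta^{-5}$. The Hilbert–Schmidt bound in that one variable gives

$$\|1_{|y|\le\delta^7}\,1_{|J|\le\delta^{-4},\,|n_-|\ge\delta}\|\lesssim(\delta^7\delta^{-5})^{1/2}=\delta.$$

For $|y|>\delta^7$ we have $\lambda_-\gtrsim\delta^{14}$. With (16) and (17), this proves $\|h\Phi_\pm\|_T\lesssim\delta+\delta^{-C}K^{-1/2}$.

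Since $h\ge1/2$ for $|J|\le\delta^{-4}$, Eq. (16) extends the bound to $\Phi_\pm$. Adding (14), we find

$$\|\phi_1\Psi\|_T\lesssim\delta^{1/4}+\delta^{-C}T^{-1/8}.$$

This proves Theorem 2 for $d\ge2$.

### C. One dimension

On a line, two fast particles can travel together whatever their momenta. They separate when one of them passes near the mass gap, and the proof follows this mechanism in three steps. We use

$$L=T^{1/33},\quad K=L^2,\quad \mathsf w=E_1^{-2}+E_2^{-2},\quad w_K(p)=(K^2+p^2)^{-1}.$$

*Step 1: both momenta are rarely small.* We claim that

$$[\![W]\!]\lesssim K^2L^{1/2}T^{1/3},\qquad W=\phi_Le^{-(p_1^2+p_2^2)/K^2}\phi_L. \tag{18}$$

Integrate the averaged two-particle density matrix over a common translation of its four arguments. The result $R_t$ depends on $y$, $y'$ and $\xi=(x_1+x_2-x_1'-x_2')/2$. It satisfies $\partial_tR=(\mathcal A-\mathcal S)R$, where $\mathcal A$ is skew-adjoint in $L^2$ and $\mathcal S$ is multiplication by

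$$\mathcal S=2\int\nu(dq)\,\big|e^{iq\xi}\cos(qy/2)-\cos(qy'/2)\big|^2.$$

Put $a=y-y'$, $b=y+y'$ and $s_*=\min(1,|s|)$. The modulus in the integrand is at least $|\sin(q\xi)\cos(qy/2)|$. It is also at least

$$\tfrac12|\cos^2(qy/2)-\cos^2(qy'/2)|=\tfrac12|\sin(qa/2)\sin(qb/2)|.$$

The density of $\nu$ is $\lesssim(1+q^2)^{-1}$. Hence the sets $\{|\sin qs|<\varepsilon s_*\}$ and $\{|\cos qs|<\varepsilon\}$ have measure $O(\varepsilon)$, uniformly in $s$. Taking $\varepsilon$ small, we get

$$\mathcal S\gtrsim\xi_*^2+a_*^2b_*^2\ge2\xi_*a_*b_*.$$

The Laplace transform $\tilde R=\int_0^\infty e^{-t/T}R_tdt$ solves $(T^{-1}+\mathcal S-\mathcal A)\tilde R=R_0$. The real part of the scalar product with $\tilde R$ gives

$$\|(T^{-1}+\mathcal S)^{1/2}\tilde R\|_2\le\|(T^{-1}+\mathcal S)^{-1/2}R_0\|_2.$$

Identify $W$ with its kernel. Since $W\ge0$ and $(T^{-1}+\mathcal S)^{-1}\le T^{1/3}\mathcal S^{-2/3}$,

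$$[\![W]\!]\lesssim(W,\tilde R)\le T^{1/3}\|\mathcal S^{-1/3}W\|_2\,\|\mathcal S^{-1/3}R_0\|_2.$$

The function $(\xi_*a_*b_*)^{-2/3}$ is locally integrable, and $R_0$ is bounded with compact support. The kernel of $W$ is $\lesssim K^2e^{-(\xi^2+a^2)/8-|b|/L}$. This proves (18).

*Step 2: a nearby pair rarely contains a slow particle.* We claim that

$$[\![\phi_L\mathsf w\phi_L]\!]\lesssim\sqrt T/L. \tag{19}$$

This gains a factor $L$ over (6).

In one dimension $Z=m\varsigma/2E^2$, where $\varsigma=i\alpha\beta$. For a small constant $\eta>0$, define

$$\tilde\alpha=\alpha-\eta\mathcal LZ=\bar\alpha+(1-\eta)(\alpha-\bar\alpha)-\eta\mathcal NZ.$$

The three terms on the right anticommute. Their squares are $v^2$, $(1-\eta)^2m^2/E^2$ and $O(\eta^2E^{-8})$. We can therefore fix $\eta$ so that $1-|\tilde\alpha|\gtrsim E^{-2}$.

Let $\sigma=\operatorname{sgn}(p)S$, and set

$$B=-\vartheta(p_2/K)\sigma_2,\qquad Y=\eta Z_1-Z_2,\qquad F=L\tanh(y/L),\qquad A=FB-F'YB.$$

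We have $\|A\|\lesssim L$, $|\nabla B|^2+|\nabla^2B|\lesssim w_K(p_2)$, and $|Z^{(n)}|\lesssim E^{-2-n}$. Equations (7) and (12) give

$$\mathcal L_2(YB)=\big(\eta(\mathcal LZ)_1-\alpha_2+\bar\alpha_2\big)B+O\big(w_K(p_2)+E_1^{-2}/K\big).$$

Also $F\mathcal N_2B=O(Lw_K(p_2))$, because multiplication by $F/L$ is uniformly bounded on $L^2$ and $H^1$. Finally, $F''\alpha_{12}YB=O(\mathsf w/L)$. Therefore

$$\mathcal L_2A=\phi_L^2(\tilde\alpha_1-\bar\alpha_2)B+O\big(Lw_K(p_2)+\mathsf w/L\big).$$

Up to $O(w_K(p_2))$, the matrix $(\tilde\alpha_1-\bar\alpha_2)B$ equals

$$G=\vartheta(p_2/K)(1-\tilde\alpha_1\sigma_2)\gtrsim\vartheta(p_2/K)E_1^{-2}.$$

Since $|\nabla^2G|\lesssim\mathsf w$, we have $\operatorname{Re}\phi_L^2G=\phi_LG\phi_L+O(\mathsf w/L^2)$. Integrating and using (6),

$$[\![\phi_L\vartheta(p_2/K)E_1^{-2}\phi_L]\!]\lesssim L+L\sqrt T/K+\sqrt T/L.$$

For the remaining momenta we use

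$$(1-\vartheta(p_2/K))E_1^{-2}\lesssim e^{-(p_1^2+p_2^2)/K^2}+w_K(p_1),$$

together with (18) and (6). With our choice of $K$ and $L$, every contribution is $O(\sqrt T/L)$. Exchange symmetry gives (19).

*Step 3: fast pairs moving together.* Put $z_i=1/E_i$ and

$$h=(z_1+z_2+T^{-1/2})^{-1},\qquad Q=1+\bar\alpha_1\bar\alpha_2\ge0.$$

We have $h\le E_{\min}:=\min(E_1,E_2)$. Each derivative with respect to $p_i$ improves this bound by a factor $Cz_i$. Moreover $|\partial_i^nQ|\lesssim E_i^{-1-n}$ for $n\ge1$, and mixed derivatives satisfy the product of these bounds.

It follows that $\nabla^3(hQ)=O(\mathsf w)$ and $\partial_i\partial_j(hQ)=Qv_iv_jh_{ij}+O(\mathsf w)$. Here $h_{ij}$ denotes derivatives with respect to $E_i$ and $E_j$:

$$h_{12}=2h^3z_1^2z_2^2,\qquad h_{11}=-2h^3z_1^3(z_2+T^{-1/2}),$$

and similarly for $h_{22}$. With $s_i=(h^3z_1z_2)^{1/2}z_iv_i$, Eq. (13) becomes

$$-\mathcal N_2(hQ)=DQ(s_1^2+s_2^2)-2D(y)Qs_1s_2+\frac{D}{\sqrt T}Qh^3\sum_iz_i^3v_i^2+O(\mathsf w). \tag{20}$$

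Note that $Q=\frac12Q^2+\frac12(1-v_1^2v_2^2)=\frac12Q^2+O(\mathsf w)$. The matrices $b_i=s_iQ$ satisfy $|b_i|\lesssim E_{\min}^{-1/2}$ and $|\nabla b_i|\lesssim E_{\min}^{-3/2}$. Up to $O(\mathsf w)$, the real part of the first two terms of (20) is thus

$$\tfrac12D(b_1^2+b_2^2)-\operatorname{Re}\,b_1D(y)b_2.$$

This operator is nonnegative, because $|D(y)|\le D$. The third term of (20) is nonnegative too. On $\mathcal R_\delta$ it is $\gtrsim\delta^3T^{-1/2}Q$, since there $h\max_iz_i\ge\delta/4$ and $|v_i|\ge1/2$.

Now take

$$A=\phi_LhQ\phi_L-2\operatorname{Re}(\phi_L'Z_{12}hQ\phi_L).$$

We have $A\ge-C$ and $\langle A\rangle_0\le C$, so $[\![\mathcal L_2A]\!]\ge-C$. By (7), the second part of $A$ replaces $\alpha_{12}$ by $\bar\alpha_{12}$ in the transport terms of (11). Furthermore,

$$\bar\alpha_{12}Q=\bar\alpha_1(1-v_2^2)-\bar\alpha_2(1-v_1^2)=O(\mathsf w).$$

The matrix $Z_{12}hQ$ and its derivatives are $O(h\mathsf w)$, and $h\mathsf w\lesssim z_1+z_2$. Hence

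$$\mathcal L_2A=\phi_L\mathcal N_2(hQ)\phi_L+O\big((z_1+z_2)/L\big).$$

Combining this with (20), (19) and (6), we obtain

$$T^{-1}[\![\phi_LQ1_{\mathcal R_\delta}\phi_L]\!]\lesssim\delta^{-3}L^{-1}\log T.$$

Finally, $Q+\frac12\bar\alpha_{12}^2\ge1$. Equations (14) and (15) therefore give

$$\|\phi_L\Psi\|_T^2\lesssim\delta^{1/2}+\delta^{-3}L^{-1}\log T+L/(\delta^2T).$$

This completes the proof of Theorem 2. ∎

## IV. Particle in a time-dependent random potential

We return to one particle and prove Theorem 1, with a new choice of $\delta$. Fix $k\in\mathbb R^d$; constants may depend on it. Put $\kappa=k/T$, $P=p/\sqrt T$ and $\tau=1-t/T$.

For a matrix function $a(\tau,p)$, let $a^\kappa=e^{i\kappa\cdot x/2}ae^{i\kappa\cdot x/2}$. Then

$$|\langle a^\kappa\rangle|\le\tfrac12\sum_\pm\langle|a|(p\pm\kappa/2)\rangle,$$

where $|a|$ is the matrix norm. Equation (4) becomes

$$\langle a(0)^\kappa\rangle_T-\langle a(1)^\kappa\rangle_0=\frac1T\int_0^T\langle(\operatorname{Res}a)^\kappa\rangle_tdt+M_T, \tag{21}$$

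$$\operatorname{Res}a=iT[H,a]+\tfrac i2\{k\cdot\alpha,a\}+T\mathcal Na-\partial_\tau a.$$

We construct $a$ with $a(0)\approx1$ and a small residual, and then bound $M_T$.

Let $e=(|P|^2+\delta^2)^{1/2}$, $v_\delta=P/e$ and $\mathcal D=\frac12D:\nabla_P^2$. Set $\gamma_\delta=0$ for $d=1$. For $d\ge2$, set

$$\gamma_\delta=\frac{\mathcal De}{2e}=\frac{\operatorname{tr}D-v_\delta\cdot Dv_\delta}{4e^2}\asymp e^{-2}.$$

Define real functions $u$ and $r$ of $(\tau,P)$ by

$$\partial_\tau u=\mathcal Du-k\cdot v_\delta\,r,\qquad\partial_\tau r=\mathcal Dr-2\gamma_\delta r+k\cdot v_\delta\,u, \tag{22}$$

with $u=1$ and $r=0$ at $\tau=0$.

By the Feynman–Kac formula, $u+i\epsilon r$ is the mean of $\exp(ik\cdot\int_0^\tau\epsilon_sv_\delta(B_s)ds)$. Here the process starts at $(P,\epsilon)$ and changes sign at rate $\gamma_\delta$. The evolution (22) is thus a contraction in the supremum norm, and $u^2+r^2\le1$. Differentiating (22) shows inductively that each derivative of $u$ and $r$ is $O_\delta(1)$. By symmetry, $r$ is odd in $P$.

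As $\delta\to0$,

$$u(1,0)\to\mathbb Ee^{ik\cdot\Xi}. \tag{23}$$

For $d=1$ this is dominated convergence. For $d\ge2$, the path $B$ avoids the origin on each interval $[s_0,1]$, so the rates and velocities converge uniformly there. The interval $[0,s_0]$ changes the integral by at most $s_0$.

*Two or more dimensions.* We have $(\mathcal D-2\gamma_\delta)e^{1/2}\le-\gamma_\delta e^{1/2}$. The maximum principle on $\{e\le1\}$ therefore gives $|r|\lesssim e^{1/2}$. Hence $|(\partial_\tau-\mathcal D)r|\lesssim1+e^{-3/2}$. Since $3/2<d$, Duhamel's formula for the heat equation yields

$$|\nabla_Pr|\lesssim\int_0^1s^{-1/2}\min(\delta^{-3/2},s^{-3/4})\,ds\lesssim\delta^{-1/2}.$$

Put $\zeta=r/e$, $\mathsf b=ku+D\nabla_P\zeta$ and $\mathsf H=H/\sqrt T$. Then $|\mathsf b|\lesssim1+\delta^{-1/2}/e$, and (22) implies $\partial_\tau\zeta=\mathcal D\zeta+P\cdot\mathsf b/e^2$. Choose

$$a=u+i\zeta\mathsf H-\frac{\mathsf H\,(\mathsf b\cdot\alpha)}{2T^{3/2}e^2}.$$

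All derivatives of $a$ in $\tau$ and $P$ are $O_\delta(1)$, so $T\mathcal Na=\mathcal Da+O_\delta(T^{-1/2})$.

The first two terms of $a$ produce the residual $i\mathsf b\cdot(\alpha-P\mathsf H/e^2)$. For the third we use $[\mathsf H,\mathsf H\alpha]=2(\mathsf H^2\alpha-P\mathsf H)$. Altogether,

$$\operatorname{Res}a=i\,\frac{\delta^2-m^2/T}{e^2}\,\mathsf b\cdot\alpha+O_\delta(T^{-1/2}).$$

The first term is $\lesssim\delta^{1/4}|P|^{-7/4}$. By (5), the mean absolute value of the integral term in (21) is $\lesssim\delta^{1/4}+\delta^{-C}T^{-1/2}$.

*One dimension.* Start with $a_0=u+irS$. Write $r=r_1(\tau)P+\tilde r$, where $|\tilde r|\lesssim_\delta P^2$ and $|\partial_P\tilde r|\lesssim_\delta|P|$. Since $|S'|\lesssim E^{-2}$ and $|S''|\lesssim E^{-3}$,

$$T\mathcal N(rS)-S\mathcal Dr=\sqrt T\,r_1f+O_\delta(T^{-1/2}+E^{-1}),\qquad f=\mathcal N(pS)=O(E^{-3}).$$

The other terms of the residual are $iku(\alpha-v_\delta S)-k(v-v_\delta)r+O_\delta(T^{-1/2})$. We have $|\alpha-vS|=m/E$ and $|v-v_\delta|\le(\delta/|P|)^{1/2}$. Thus

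$$\operatorname{Res}a_0=i\sqrt T\,r_1f+O\big((\delta/|P|)^{1/2}\big)+O_\delta(T^{-1/2}+E^{-1}). \tag{24}$$

The first term is not small, but the mass allows us to remove it. By parity, $\int f\,dp$ is a multiple of $\alpha$. Also $i[H,\varsigma]=2m\alpha-2p\beta$. We can therefore choose $z(p)$, equal to $\varsigma$ times an even smooth compactly supported function, such that $f_1=f-\mathcal Lz$ has integral zero.

Since $f_1=O(E^{-3})$, its Fourier transform is square integrable and is $O(|x|)$ near the origin. Define

$$\mathcal E(\omega)=\tfrac12\int\nu(dq)\|\Delta_q\omega\|_2^2\asymp\int(g(0)-g(x))\,|\hat\omega(x)|^2dx.$$

By (3), $|(f_1,\omega)|\lesssim\mathcal E(\omega)^{1/2}$.

On matrix functions of $p$, the operator $\mathcal L$ generates contractions in $L^2$ and $L^\infty$, and $-\operatorname{Re}(\omega,\mathcal L\omega)=\mathcal E(\omega)$. Let $\omega=(\lambda-\mathcal L)^{-1}f_1$ with $\lambda=T^{-3/4}$. Taking the scalar product with $\omega$ gives

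$$\lambda\|\omega\|_2^2+\mathcal E(\omega)\lesssim1,\qquad\text{while}\qquad\mathcal L(z-\omega)=f-\lambda\omega.$$

Now set

$$a=a_0-iT^{-1/2}r_1(z-\omega).$$

The correction cancels the first term of (24). It leaves an additional residual of $L^2(dp)$ norm $\lesssim_\delta(T\lambda)^{1/2}=T^{1/8}$. The momentum density is $\lesssim(1+t)^{-1/2}$, so this residual contributes $O_\delta(T^{-1/8})$ to (21). The correction itself has $L^2$ norm $O_\delta(T^{-1/8})$.

With (5), the mean absolute value of the integral term in (21) is $\lesssim\delta^{1/2}+\delta^{-C}T^{-1/8}$.

*Fluctuations.* We have $[e^{iq\cdot x},a^\kappa]=-e^{iq\cdot x}(\Delta_qa)^\kappa$. By (4) and (6), the one-dimensional correction contributes $\lesssim_\delta T^{-1/2}\mathcal E(z-\omega)$ to $\mathbb E|M_T|^2$.

Let $a_0=a$ when $d\ge2$. In all dimensions, $|\nabla_pa_0|\lesssim_\delta T^{-1/2}$. The second derivative is $O_\delta(T^{-1})$, with an extra $O_\delta(T^{-1/2}E^{-2})$ when $d=1$. Replacing $\Delta_qa_0$ by $q\cdot\nabla_pa_0$ therefore costs $O_\delta(T^{-1/2})$ in the variance.

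The measure $|q|^2\nu(dq)$ is bounded by a multiple of $(1+|q|^2)^{-d}dq$, whose Fourier transform is bounded and decays exponentially. For any $\varphi\in L^2$, it follows that

$$\int\nu(dq)\,|q|^2\,|(\psi_t,e^{iq\cdot x}\varphi)|^2\lesssim\sum_\square\Big(\int_\square|\psi_t||\varphi|\Big)^2\le I_t^{1/2}\|\varphi\|^2.$$

Apply this to the components of $\varphi=(\nabla_pa_0)^\kappa\psi_t$. Theorem 2 gives

$$\mathbb E|M_T|^2\lesssim_\delta T^{-1}\int_0^T\mathbb EI_t^{1/2}dt+T^{-1/2}\lesssim T^{-\theta/2}+T^{-1/2}.$$

*Almost sure convergence.* Up to $O_\delta(T^{-1/8})$, the two terms on the left of (21) are $\langle e^{ik\cdot x/T}\rangle_T$ and $u(1,0)$. Collecting the estimates,

$$\mathbb E\big|\langle e^{ik\cdot x/T}\rangle_T-u(1,0)\big|\lesssim\delta^{1/4}+\delta^{-C}\big(T^{-1/8}+T^{-\theta/4}\big). \tag{25}$$

Choose $\delta$ so that the right side is a negative power of $T$. It is then summable along $T_n=n^N$ for large $N$. With (23), this proves almost sure convergence to $\mathbb Ee^{ik\cdot\Xi}$ along that sequence.

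The continuity equation and the finite propagation speed give $|\frac d{dt}\langle e^{ik\cdot x/t}\rangle_t|\lesssim1/t$ in every realization. Since $T_{n+1}/T_n\to1$, convergence holds along all times.

Take a countable dense set of $k$, and a countable set of smooth compactly supported states that is dense in the norm $\|(1+|x|)\psi_0\|$. For these states the distributions of $x/t$ have uniformly bounded support for $t\ge1$. They therefore converge weakly and in moments.

Isometry extends weak convergence to all $\psi_0\in L^2$, on the same event of probability one. The bound $\|x\psi_t\|\le\|x\psi_0\|+t\|\psi_0\|$, applied to differences of states, extends convergence of the first two moments. Finally, $\mathbb E\Xi=0$ by symmetry. Theorem 1 is proved. ∎

## V. Summary and Discussion

We have shown that a Dirac wave packet in a white-noise potential takes a deterministic ballistic shape in almost every realization. The shape does not depend on the initial state, the mass or the overall strength of the noise. In one dimension it does not depend on the spatial correlation function either. With units restored, the one-dimensional limiting profile and moments are

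$$\frac{1}{\pi\sqrt{c^2t^2-x^2}},\qquad\langle x\rangle_t=o(t),\qquad\langle x^2\rangle_t\sim\tfrac12c^2t^2,$$

where the profile is understood as a weak limit on the scale $ct$.

This proves the ballistic behavior proposed in Ref. [4] and fixes its coefficient. It also shows that the term linear in time in the averaged position, retained there, has coefficient zero. The other correlation functions considered there, $e^{-(x/\xi)^{2r}}$ with $r>1$, are not covariances: $g''(0)=0$ would force $\nu$ to be concentrated at the origin.

The condition $m>0$ cannot be dropped in one dimension. The exact massless solution of Ref. [4] consists of two fronts whose weights depend on the initial state. The limits $m\to0$ and $t\to\infty$ therefore do not commute.

The rate $\gamma$ is tied to the energy conservation found in Ref. [4]. It is exactly the rate for which the signed energy $\epsilon_s|B_s|$ has no drift when $d\ge2$. For isotropic noise this signed process is the rank-one Dunkl process of multiplicity $(d-1)/2$ [14]. Because $\gamma\propto|P|^{-2}$, transitions between the branches occur at the same rate in logarithmic time however large the momentum becomes.

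These transitions use the unbounded frequency content of white noise, and our results do not cover potentials with a finite correlation time. We have also not determined the optimal exponents in Theorem 2 and Eq. (25).
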